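\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Decoherence-Free One-Way Computation under General Collective Noise\\ with the Smallest Possible Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that universal one-way quantum computation can be shielded from all collective noise without any decoding gates. It is enough that the noise be collective on blocks of three qubits. Each block is read with one of two fixed settings of single-qubit Pauli measurements, and $O(\log(1/\epsilon))$ blocks per cluster vertex give error $\epsilon$, even in the presence of independent faults below a constant threshold. Both the block size and the scaling are optimal: with pairs the error cannot be made small, and with $N$ triples it is at least $24^{-N}/2$. With four-qubit blocks, one block per vertex gives universal computation with no error from collective noise.
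\end{abstract}

\maketitle

An environment that cannot tell neighboring qubits apart leaves some of their degrees of freedom untouched. Information placed there, in a decoherence-free subspace (DFS) or a noiseless subsystem~\cite{dfs,klv}, survives noise of any strength. The one-way model of quantum computation (QC)~\cite{rb} makes an unusual demand on such protection. Once the cluster state is prepared, only single-qubit measurements are available, while the protected information resides in correlations among several qubits. Prevedel {\it et al.}~\cite{prevedel} met this demand for symmetric phase damping. Following the proposal of Ref.~\cite{tame}, they transferred a qubit across a two-vertex cluster encoded in photon pairs. Their encoding does not protect against collective rotations about other axes.

Existing schemes for QC under general collective noise use interactions during the computation. The three-qubit encoding of Ref.~\cite{tame} must be undone by entangling gates before each measurement. Recently reported clusters of up to 35 three-qubit blocks were also decoded before readout~\cite{east}. Other approaches use exchange gates~\cite{bacon} or joint singlet/triplet measurements~\cite{rudolph}. Qubit-by-qubit readout has been developed for Bell tests and communication. Certain bases of the four-qubit DFS can be read with fixed analyzers~\cite{cabello,bourennane}. Any basis can be read adaptively~\cite{walgate,cabello}, provided that the noise does not act while the block is partly measured. For three qubits, measuring in a common basis yields a nonprojective measurement, which has been used for key distribution~\cite{boileau}.

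Here we determine the block sizes for which one-way QC survives general collective noise. We show that three qubits suffice, although no encoding in three-qubit blocks can be read exactly. The construction rests on a contrast between two imperfect measurements of a block. A repetition code sharpens one of them and leaves the other exactly as it was. To our knowledge, neither this construction nor the matching lower bound has appeared before. The work is theoretical, and no experiment or simulation is reported.

{\it Model}.- The physical qubits are divided into blocks of size $b$ and evolve under
\begin{equation}
H(t)=H_E(t)+\sum_{\beta}\sum_{\mu=x,y,z}J_\mu^{(\beta)}\otimes E_\mu^{(\beta)}(t),
\label{noise}
\end{equation}
where $J^{(\beta)}_\mu$ is the total spin of block $\beta$. The environment operators are arbitrary, so the noise may be strong, have memory and be correlated between blocks. An unknown static rotation $U_\beta^{\otimes b}$ of each block is a special case. As in Ref.~\cite{prevedel}, the noise acts after the resource has been generated, and we take the generation to be ideal. From then on we allow only single-qubit measurements and classical feed-forward. In our constructions the qubits of a block are measured at the same instant, so the noise may act freely between any two measurement steps.

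We write $\sigma_{x,y,z}$ for physical and $X,Z$ for logical Pauli operators. Let $R_z(\alpha)=e^{-i\alpha Z/2}$, and let $B(\alpha)$ be the basis $(\ket0\pm e^{i\alpha}\ket1)/\sqrt2$. A {\it pattern} is an adaptive sequence of measurements of all vertices of a cluster. Patterns on the square lattice that use $Z$ and $B(k\pi/4)$, $k\in\mathbb Z$, realize Clifford$+T$ circuits and are therefore universal~\cite{rb}. A procedure reads a basis of an encoded qubit {\it with error} $\epsilon$ if it identifies each basis state with probability at least $1-\epsilon$, for every noise of the form (\ref{noise}).

We also consider {\it faults} of rate $p$. Each physical qubit is then faulty independently with probability $p$. A faulty qubit may be lost, misread or acted on by the environment in any way. We prove the following three statements.

{\bf (I)} {\it Let $b=3$. For each $0<\epsilon<1/2$, a qubit can be encoded in $O(\log(1/\epsilon))$ blocks so that every pattern on $V$ encoded vertices using $Z$ and $B(k\pi/4)$ is reproduced within total variation distance $V\epsilon$. Each block is measured in the setting $(\sigma_z,\sigma_z,\sigma_z)$ or $(\sigma_y,\sigma_x,\sigma_z)$. The statement remains true with faults of any rate $p\le5\times10^{-5}$. Encoding and classical processing cost $\mathrm{poly}(1/\epsilon)$ per vertex.}

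{\bf (II)} {\it Let $b\le3$. For any encoding in $N$ blocks, adaptive single-qubit measurements read any basis with error $\epsilon\ge24^{-N}/2$. For $b\le2$, reading $X$ and reading $Z$ cannot both have error below $(1-1/\sqrt2)/2$, whatever $N$ is.}

{\bf (III)} {\it Let $b=4$. A rectangular cluster with one block per vertex, measured with $\sigma_x$ and $\sigma_z$ only, executes every circuit over a fixed universal gate set exactly, with polynomial overhead.}

{\it Three-qubit implementation}.- Label the qubits of a block by $j=0,1,2$. Let $\ket{e_j}$ have a $1$ at position $j$ and $0$ elsewhere, and put $\omega=e^{2\pi i/3}$. The spin-$1/2$ sector is spanned by
\begin{equation}
\ket{a;\uparrow}=\frac1{\sqrt3}\sum_j\omega^{(2a-1)j}\ket{e_j},\quad
\ket{a;\downarrow}=\sigma_x^{\otimes3}\ket{a;\uparrow},
\end{equation}
with $a=0,1$. The noise preserves this sector and acts only on the {\it gauge} label $\uparrow,\downarrow$~\cite{klv}. The label $a$, which is the spin chirality~\cite{suzuki}, is our logical qubit. With $P$ the projector onto the sector,
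\begin{equation}
P\ket{e_j}=\omega^j\sqrt{\tfrac23}\,\ket{t_j;\uparrow},\quad
\ket{t_j}=\frac{\ket0+\omega^j\ket1}{\sqrt2}.
\label{proj}
\end{equation}

In the setting $zzz$ we report the position $j$ whose outcome differs from the other two. The strings $000$ and $111$ have spin $3/2$ and never occur. Adding the contributions of $\ket{e_j}$ and $\sigma_x^{\otimes3}\ket{e_j}$ gives the effects
\begin{equation}
\tfrac23\proj{t_j}\otimes\openone_G ,
\label{trine}
\end{equation}
where $G$ denotes the gauge. This is the trine measurement that underlies Ref.~\cite{boileau}.

In the setting $yxz$ we report the product of the three outcomes, which is the value of $Q=\sigma_y\otimes\sigma_x\otimes\sigma_z$. We have $Q\ket{e_0}=-i\ket{e_1}$, $Q\ket{e_1}=i\ket{e_0}$ and $Q\ket{e_2}=-i\ket{111}$. Hence $\langle a';\uparrow|Q|a;\uparrow\rangle=(-1)^a\delta_{aa'}/\sqrt3$ and $\langle a';\downarrow|Q|a;\uparrow\rangle=0$. Since $Q$ commutes with $\sigma_x^{\otimes3}$, it follows that $PQP=Z\otimes\openone_G/\sqrt3$. The effects are
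\begin{equation}
\tfrac12\big(\openone\pm Z/\sqrt3\big)\otimes\openone_G .
\label{chiral}
\end{equation}
They describe an ideal $Z$ measurement whose result is flipped with probability $q=(1-1/\sqrt3)/2$.

Our controller uses only these reported symbols, whose statistics are then exactly independent of the noise. Indeed, work backwards from the end of the protocol. Suppose that the probability of a given continuation of the record is the expectation of an operator on the unmeasured logical qubits alone. The preceding evolution acts on gauges, measured blocks and the environment, so it commutes with that operator. The preceding measurement tensors it with an effect (\ref{trine}) or (\ref{chiral}), which is again trivial on the gauge. By induction, each block behaves as a noise-free qubit on which we may perform either of these two measurements. We now turn them into the projective measurements needed for a pattern, in four steps.

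First, form a {\it group} of $m$ blocks, with $m$ odd, by the encoding $\ket a\to\ket a^{\otimes m}$. Using $yxz$ on every block and taking a majority vote measures $Z$ with flip probability at most
\begin{equation}
2^m[q(1-q)]^{m/2}=(2/3)^{m/2}.
\end{equation}
Suppose instead that we use $zzz$ on every block and obtain $j_1,\dots,j_m$. Let $s=\sum_ij_i \bmod 3$. The overlaps of $\ket{t_{j_1}\cdots t_{j_m}}$ with the two codewords are $2^{-m/2}$ and $2^{-m/2}\omega^{s}$. The effect of this string on the code space is therefore
\begin{equation}
(2/3)^m\,2^{1-m}\proj{t_s}=2\cdot3^{-m}\proj{t_s}.
\end{equation}
Each value of $s$ comes from $3^{m-1}$ strings, so the effect of $s$ is $\frac23\proj{t_s}$. This is the original trine, {\it for every $m$}. Independent readout errors would accumulate in the basis conjugate to the repetition code. The trine avoids this because its effects have rank one and its phases are closed under addition.

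Second, form a {\it unit} of $\ell$ groups by $\ket\pm\to\ket\pm^{\otimes\ell}$, as in Shor's code~\cite{shor}. To read $Z$, multiply the $\ell$ majority votes. To read $X$, apply the trine to every group and report $+$ if and only if some group gives $s=0$ (the same rule for repeated trines appears in Ref.~\cite{byrne}). Since $\ket{t_0}=\ket+$, the report $-$ has effect $(\openone-\frac23\proj+)^{\otimes\ell}$. On the code space this equals $\proj-+3^{-\ell}\proj+$. Both procedures are thus equivalent to an ideal measurement whose result may be altered only when an independent coin fires, with probability
\begin{equation}
\eta=\max\{\ell\,(2/3)^{m/2},\,3^{-\ell}\}.
\label{eta}
\end{equation}
Units alone already reach error $\epsilon$ with $O(\log^2(1/\epsilon))$ blocks.

Third, we remove one logarithm and include faults. Fix $\ell=4$ and $m=27$, so that $\eta<0.017$ and a unit has 324 qubits. Call a unit {\it bad} if its coin fires or it contains a faulty qubit. For $p\le5\times10^{-5}$, units are bad independently, with probability less than $0.017+0.0162<1/30$.

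We encode one qubit in $n$ units, with $n$ odd, using a Calderbank-Shor-Steane code~\cite{css}. It is defined by binary linear codes $\mathcal C_2\subset\mathcal C_1$ of dimensions $(n-1)/2$ and $(n+1)/2$. We require $\mathcal C_1$ and $\mathcal C_2^\perp$ to have minimum distance greater than $n/10$. Such a pair exists for all large $n$. For a random pair, a fixed nonzero word lies in either code with probability at most $2\cdot2^{-(n-1)/2}$, and there are at most $2^{0.47n}$ words of weight at most $n/10$. Ideal $Z$ measurements of all units give a word of $\mathcal C_1$, whose coset modulo $\mathcal C_2$ is the logical $Z$ value. Ideal $X$ measurements give a word of $\mathcal C_2^\perp$, whose coset modulo $\mathcal C_1^\perp$ is the logical $X$ value. We decode the actual reports to the nearest codeword, filling in missing symbols arbitrarily.

By Hoeffding's inequality, more than $n/20$ of the $n$ units are bad with probability at most
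\begin{equation}
e^{-2n(1/20-1/30)^2}=e^{-n/1800}.
\label{hoeff}
\end{equation}
Fix the set of bad units in the whole register, and suppose that no encoded qubit has more than $n/20$ of them. Count the bad units as part of the environment. The good units then give ideal outcomes, and what happens to the bad ones cannot change their statistics. At each readout the good outcomes agree with a codeword, which the decoder finds whatever the bad units report. The decoded values, and hence all later settings, therefore depend only on the good outcomes. They are distributed exactly as for ideal logical measurements.

Fourth, we obtain the remaining bases from $X$ and $Z$ by the parity-phase method of Kissinger and van de Wetering~\cite{kissinger}. During preparation, attach to each vertex $v$ two ancillas $a_1,a_2$ in the state $\ket+$, using the gates $e^{-i\gamma_rZ_vZ_{a_r}/2}$ with $\gamma_1=\pi/4$ and $\gamma_2=\pi/2$. Measuring $a_r$ in $Z$ applies $R_z(\pm\gamma_r)$ to $v$. Measuring it in $X$ applies $\openone$ or $R_z(\pi)$. In both cases the outcome tells us the rotation, and its probability does not depend on the state of $v$.

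To measure $B(\alpha)$ we must rotate $v$ by $-\alpha$ and then measure $X$. If the angle still to be applied is an odd multiple of $\pi/4$, measure $a_1$ in $Z$, and otherwise in $X$. The remaining angle is now a multiple of $\pi/2$. If it is an odd multiple, measure $a_2$ in $Z$, and otherwise in $X$. What remains is a multiple of $\pi$, which only relabels the outcome of the $X$ measurement on $v$. A $Z$ measurement is made directly on $v$.

Encoding each of $v,a_1,a_2$ in $n$ units uses $324n$ blocks per vertex. By (\ref{hoeff}) and a union bound, a pattern deviates from the ideal one with probability at most $3Ve^{-n/1800}$. We may thus take $n=O(\log(1/\epsilon))$. The encoding circuit has $O(n^2)$ gates. Checking the code and decoding it by exhaustive search take time $2^{O(n)}=\mathrm{poly}(1/\epsilon)$. This proves (I).

{\it Optimality}.- For (II) it is enough to consider static rotations $U_\beta$, drawn independently from the Haar measure. Smaller blocks can be padded to three qubits with maximally mixed qubits. Let $\rho_0,\rho_1$ be any two states of $N$ blocks. They need not lie in the spin-$1/2$ sectors.

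After refining its outcomes, any adaptive single-qubit procedure has effects $c_x\proj{\phi_x}$, where $c_x\ge0$ and $\ket{\phi_x}$ is a normalized product state of the $3N$ qubits. We use only this form and $\sum_xc_x\proj{\phi_x}=\openone$, so the bound holds for all separable measurements. The trace of the last identity shows that $c_x/8^N$ is a probability distribution, whose expectation we denote by $\mathbb E$. Its traces against Pauli strings show that every nonempty product of Bloch-vector components of {\it distinct} qubits of $\ket{\phi_x}$ has zero expectation.

Consider one block in a product state $\ket\phi$ with unit Bloch vectors ${\bm r}_0,{\bm r}_1,{\bm r}_2$. For a position $j$, let $k,l$ be the other two positions and define
\begin{align}
w_j&=\tfrac14(1-{\bm r}_k\cdot{\bm r}_j)(1-{\bm r}_l\cdot{\bm r}_j),\\
\lambda_j&=({\bm r}_k-{\bm r}_j)\cdot({\bm r}_l-{\bm r}_j)\nonumber\\
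&=1+{\bm r}_k\cdot{\bm r}_l-{\bm r}_k\cdot{\bm r}_j-{\bm r}_l\cdot{\bm r}_j .
\end{align}
The Cauchy-Schwarz inequality gives $\lambda_j^2\le16w_j$. Now choose any position $j_\beta$ in each block. Every nonconstant term of $\prod_\beta\lambda_{j_\beta}$ involves distinct qubits, so this product has expectation 1. Consequently
\begin{equation}
\mathbb E\prod_\beta w_{j_\beta}\ge16^{-N}\,\mathbb E\Big(\prod_\beta\lambda_{j_\beta}\Big)^2\ge16^{-N}.
\label{moment}
\end{equation}

Let $\mathcal T$ denote the average over collective rotations of one block. To bound $\mathcal T(\proj\phi)$, rotate the block so that qubit $j$ is in $\ket1$. The component of $\ket\phi$ of Hamming weight one is then $\sqrt{w_j}\ket{e_j}$, up to a phase. Averaging over rotations about $z$ removes the coherence between different weights. Averaging further over all rotations gives
\begin{equation}
\mathcal T(\proj\phi)\ge w_jF_j,\qquad F_j=\mathcal T(\proj{e_j}).
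\label{dominate}
\end{equation}
By (\ref{proj}) and Schur's lemma,
\begin{equation}
F_j=\tfrac13\proj{t_j}\otimes\openone_G+\tfrac1{12}(\openone-P).
\end{equation}
Since $\sum_j\proj{t_j}=\frac32\openone$, we have $F_j+F_k\ge\openone/6$ whenever $j\ne k$.

It follows that, for any positive operator $\rho$, at most one of the three values of $j$ has $\tr(F_j\rho)<\tr(\rho)/12$. On the first block, some value $j_1$ therefore has $\tr(F_{j_1}\rho_a)\ge1/12$ for both $a=0$ and $a=1$. Replace each $\rho_a$ by the positive operator $\tr_1(F_{j_1}\rho_a)$ and repeat on the next block. (A similar induction is familiar from the combinatorics of Latin bitrades.) We arrive at positions $j_1,\dots,j_N$ with
\begin{equation}
\tr\big[(F_{j_1}\otimes\cdots\otimes F_{j_N})\rho_a\big]\ge12^{-N},\quad a=0,1.
\label{common}
\end{equation}

Let $p_a(x)$ be the noise-averaged probability of outcome $x$ for the state $\rho_a$. The tensor product of the inequalities (\ref{dominate}), together with (\ref{common}), gives $p_a(x)\ge12^{-N}c_x\prod_\beta w_{j_\beta}$ for both values of $a$. By (\ref{moment}),
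\begin{equation}
\sum_x\min_a p_a(x)\ge\Big(\frac{8}{12\cdot16}\Big)^N=24^{-N}.
\end{equation}
The left side is a lower bound on the sum of the two error probabilities of any decision rule. Hence $\epsilon\ge24^{-N}/2$. Not even one classical bit can be read exactly from three-qubit blocks, and the logarithm in (I) is necessary.

For $b\le2$ we use the standard fact that a rotationally averaged pair retains only its singlet/triplet label~\cite{brs}. Every readout is then a classical processing of the string $c$ of these labels. On the encoded qubit, $c$ is the outcome of one fixed measurement $\{G_c\}$. The $\pm1$-valued reports for $X$ and $Z$ thus correspond to operators $O_X=\sum_cx_cG_c$ and $O_Z=\sum_cz_cG_c$, with $|x_c|,|z_c|\le1$. Since $x_cX+z_cZ\le\sqrt2\,\openone$,
\begin{equation}
\tfrac12\tr(O_XX)+\tfrac12\tr(O_ZZ)\le\sqrt2 .
\label{classical}
\end{equation}
If both readouts have error $\epsilon$, each term is at least $1-2\epsilon$. This completes the proof of (II).

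{\it Four-qubit implementation}.- Add a qubit labeled 3 to the block, and use the two-dimensional space of total spin zero, on which the coupling in (\ref{noise}) vanishes. For $j=0,1,2$, let $\ket{s_j}$ be the product of a singlet $\ket{\psi^-}$ on $(j,3)$ and a singlet on the other pair. These states have overlaps of modulus $1/2$, so their logical Bloch vectors are coplanar and $120^\circ$ apart. We choose the logical basis such that $\ket{s_j}\propto\ket{t_j}$.

Following Refs.~\cite{cabello,bourennane}, measure $\sigma_x$ on qubits $j$ and $3$ and $\sigma_z$ on the other two. Report $+$ if both pairs give opposite outcomes, as they always do for $\ket{s_j}$. The orthogonal code state is proportional to $\sum_\mu\ket{T_\mu}\ket{T_\mu}$, where $\ket{T_\mu}=(\sigma_\mu\otimes\openone)\ket{\psi^-}$. This triplet state has $\sigma_\nu\otimes\sigma_\nu=-1$ if $\nu=\mu$ and $+1$ otherwise, so no term of the sum can give the report $+$. We have thus measured $B(2\pi j/3)$ exactly. It remains to show that the three angles $0,\pm2\pi/3$ are universal without $Z$ measurements. We adapt the mirror construction of Refs.~\cite{mirror,mantri}, which was given for arbitrary angles.

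Take a rectangular cluster with $h\ge2$ rows. Measuring a column at angles $\alpha_i$ applies $W\prod_iR_z(-\alpha_i)$, up to known Pauli operators~\cite{rb}. Here $W$ consists of controlled-phase gates between adjacent rows followed by Hadamard gates on all rows. The input is $\ket+^{\otimes h}$, and the last column provides the computational-basis readout. Pauli byproducts are compensated by changing the signs of later angles, which preserves our set of angles.

The map $\Phi(O)=W^\dagger OW$ satisfies $\Phi(X_i)=Z_i$ and $\Phi(Z_i)=Z_{i-1}X_iZ_{i+1}$, with $Z_0=Z_{h+1}=\openone$. By induction,
\begin{equation}
\Phi^t(Z_1)=X_tZ_{t+1}\quad(1\le t\le h),
\label{glide}
\end{equation}
and hence $\Phi^{h+1}(Z_1)=Z_h$. The operators on which $\Phi^{h+1}$ agrees with the reflection of the rows form an algebra. This algebra contains $Z_1$ and is invariant under $\Phi^{\pm1}$, because the reflection commutes with $\Phi$. If it contains $Z_t$, then it contains $X_t=\Phi^{-1}(Z_t)$ and, by (\ref{glide}), also $Z_{t+1}$. It therefore contains all operators, and $W^M\propto\openone$ for $M=2h+2$.

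In a segment of $M$ columns numbered from 0, set all angles to zero except for an angle $\pm2\pi/3$ in row $i$ of column $t$. The segment applies $e^{\pm i\pi\Phi^t(Z_i)/3}$. Choosing $t=0$, or $t=M-1$, or $i=1$, we obtain exactly the gates
\begin{equation}
e^{\pm i\pi Z_i/3},\quad e^{\pm i\pi X_i/3},\quad e^{\pm i\pi X_tZ_{t+1}/3}.
\label{gates}
\end{equation}
The product $e^{i\pi Z/3}e^{i\pi X/3}$ has trace $1/2$, which is not an algebraic integer. It therefore has infinite order, and its powers are dense among the rotations about its axis. That axis is not $z$, so conjugation by $e^{i\pi Z/3}$ supplies a second one. The first two gates thus generate a dense subgroup of $SU(2)$. The third is entangling, so the set (\ref{gates}) is universal~\cite{brylinski}. It is closed under inversion, so other gate sets can be compiled into it with polylogarithmic overhead by the Solovay-Kitaev theorem~\cite{sk}. This proves (III).

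{\it Remarks}.- Decoherence-free one-way processing, demonstrated in Ref.~\cite{prevedel} for one transfer step under phase damping, extends to universal QC under all collective noise with the same kind of single-qubit analyzers. Three is the smallest block size for which the readout error can be made arbitrarily small, and four is the smallest for which it can vanish. Statement (I) also covers the mixture of collective and independent noise left open in that work.

Two limitations should be kept in mind. We have not treated errors in generating the resource, and the constants in (I) are large and unoptimized. The lower bound concerns the readout of an individual encoded qubit, so it leaves open whether the overhead can be shared among many vertices.

Small instances are much less demanding. With (III), the two-vertex transfer of Ref.~\cite{prevedel} becomes immune to arbitrary collective rotations using eight photons. The mechanism behind (I) can be tested with nine. For $m=3$ and $\ell=1$, the left side of (\ref{classical}) equals $2/3+4/(3\sqrt3)\approx1.436$, which exceeds the value $\sqrt2$ that bounds every encoding in pairs.

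\end{document}
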